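\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{model}[theorem]{Model}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Z}[1]{\mathsf Z(#1)}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{\bf Zero sets of commuting vector fields on 3-dimensional manifolds: the Osgood threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider continuous vector fields $X,Y$ with commuting local flows, and an isolated compact set $K$ of zeros of $X$ whose Poincar\'e-Hopf index is not zero. On a surface $Y$ must vanish at some point of $K$. Bonatti and Santiago conjectured the same for $C^1$ fields on a 3-manifold. We show that in dimension three this is not a topological phenomenon, and we find the exact regularity needed when a third vector field normalizes the span of $X,Y$ and acts on it by a nonscalar matrix.
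\smallskip

{\bf Theorem.} For a modulus of continuity $\varrho$, all such pairs with modulus $\varrho$ have a common zero in $K$ if and only if $\int_0^1dh/\varrho(h)=\infty$.
\smallskip

{\bf Corollary.} The conjecture is true for such pairs. It becomes false if ``$C^1$'' is weakened to ``everywhere differentiable and H\"older of every exponent less than one''.
\end{abstract}

\tableofcontents

\section{Introduction}

The Poincar\'e-Hopf index detects zeros of a single vector field. One would like it to detect common zeros of several, and with them fixed points of noncompact transformation groups. On surfaces it does so for abelian groups ({\sc Lima} \cite{Lima}) and nilpotent groups ({\sc Plante} \cite{Plante}). For analytic vector fields on surfaces, {\sc Hirsch \& Turiel} \cite{HT} treat much larger Lie algebras.

In this paper manifolds are real and smooth, and have no boundary unless one is mentioned. Vector fields are continuous and need not be complete. The zero set of $X$ is $\Z X$. An {\em $X$-block} is a compact, relatively open subset $K\subset\Z X$. Its {\em index} $\mathsf i_K(X)$ is the intersection number of $X$ with the zero section over a small neighborhood of $K$, and $K$ is {\em essential} if $\mathsf i_K(X)\neq0$.

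We call $(X,Y)$ a {\em commuting pair} if both fields are uniquely integrable and their local flows $\phi^X,\phi^Y$ commute for small times. For $C^1$ fields this means $[X,Y]=0$. In dimension two no regularity is needed, as the following special case of a theorem on continuous local actions shows.

\begin{theorem*}[{\sc Hirsch} \cite{Hirsch}]
For every commuting pair on a surface, $\Z Y$ meets each essential $X$-block.
\end{theorem*}

{\sc Bonatti} \cite{Bonatti} obtained this conclusion for analytic fields in dimensions three and four. His question about lower regularity became:

\begin{conjecture*}[{\sc Bonatti \& Santiago} \cite{BS}]
For every $C^1$ commuting pair on a 3-manifold, $\Z Y$ meets each essential $X$-block.
\end{conjecture*}

It is proved in \cite{BS} when the set where $X$ and $Y$ are collinear lies in a closed $C^1$ surface. {\sc Alvarez, Bonatti \& Santiago} \cite{ABS} prove it for $C^3$ fields under dynamical hypotheses on $Y$. We ask how much regularity a statement of this kind requires.

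A {\em modulus} is a concave homeomorphism $\varrho$ of $[0,\infty)$. A function or vector field is {\em of class $C^\varrho$} if, locally in coordinates, it changes by $O(\varrho(h))$ over distance $h$. Locally Lipschitz objects are of class $C^\varrho$ for every $\varrho$. The modulus is {\em Osgood} if
\begin{equation}\label{osgood}
\int_0^1\frac{dh}{\varrho(h)}=\infty,\qquad\text{or equivalently}\qquad
\int_1^\infty\varrho^{-1}(1/t)\,dt=\infty.
\end{equation}
(Each integral differs by a finite amount from the area of the region $0<h<1$, $t>1$, $t\varrho(h)<1$.) Thus a modulus equal to $h$ or $h\log(1/h)$ near $0$ is Osgood, and one equal to $h\log^2(1/h)$ is not.

Identify $\xi=(\xi_1,\xi_2)\in\RR^2$ with the formal combination $\xi_1X+\xi_2Y$. A {\em symmetry} of the pair is a $C^1$ vector field $W$ together with a matrix $A$ such that
\[
(\phi^W_s)_*\,\xi=e^{sA}\xi,\qquad(\xi\in\RR^2),
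\]
as vector fields, wherever the left side is defined. For $C^1$ pairs this says $[\xi,W]=A\xi$. The symmetry is {\em nonscalar} if $A$ is not a multiple of the identity.

Our principal result is the following.

\begin{theorem}[\sc Main]\label{main}
For a modulus $\varrho$ these conditions are equivalent:
\begin{description}
\item[(a)] $\varrho$ is Osgood.
\item[(b)] For every commuting pair $(X,Y)$ of class $C^\varrho$ on a 3-manifold that has a nonscalar symmetry, $\Z Y$ meets each essential $X$-block.
\end{description}
\end{theorem}

Osgood's condition is best known as a criterion for unique integrability. Here unique integrability is part of the hypothesis in (b), and the condition enters for a different reason. The counterexamples are quite regular in other respects:

\begin{theorem}\label{example}
Assume $\varrho$ is not Osgood. Let $S$ be a 2-torus with a closed segment removed. On $M=S\times S^1$ there is a commuting pair $(X,Y)$ of class $C^\varrho$ such that:
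\begin{description}
\item[(a)] $X,Y$ are differentiable everywhere and $C^\infty$ off one embedded torus, and $[X,Y]=0$ at every point;
\item[(b)] the unit field on the factor $S^1$ is a nonscalar symmetry;
\item[(c)] $X$ has a connected block of index $\pm1$;
\item[(d)] $\Z X\cap\Z Y=\varnothing$.
\end{description}
\end{theorem}

Both theorems are proved in Section \ref{proofs}.

\begin{corollary}
The Bonatti-Santiago conjecture holds for $C^1$ pairs with a nonscalar symmetry. Its conclusion fails for a pair that is everywhere differentiable and locally H\"older of every exponent less than one.
\end{corollary}
\begin{proof}
Take $\varrho(h)=h$ in Theorem \ref{main}, and $\varrho(h)=h\log^2(1/h)$ near $0$ in Theorem \ref{example}.
\end{proof}

\begin{remark}
We do not settle the $C^1$ conjecture for pairs without symmetry. For them our results give only the negative half: no non-Osgood modulus suffices.
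\end{remark}

One mechanism lies behind both halves of Theorem \ref{main}. A nonzero index forces an orbit along which a certain component of $X$ decays no faster than $1/t$, while zeros of $X$ separate its returns to a transversal. The gaps between these zeros must then have lengths at least of order $\varrho^{-1}(1/t)$, and their sum is finite.

Computing the index by winding numbers on a surface is an idea from \cite{Bonatti,BS,ABS}. The use of wandering gaps goes back to {\sc Denjoy} \cite{Denjoy}, and the integral in (\ref{osgood}) appears in the Denjoy counterexamples of {\sc Kim \& Koberda} \cite{KK}.

\subsection{Lie group actions}

\begin{corollary}
Let a connected Lie group $G$ have a $C^2$ action on a 3-manifold. Assume:
\begin{description}
\item[(a)] $N\subset G$ is a connected, 2-dimensional, abelian normal subgroup;
\item[(b)] the adjoint action of $G$ on the Lie algebra of $N$ is not by scalars.
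\end{description}
Then every essential block of a nontrivial one-parameter subgroup of $N$ contains a fixed point of $N$.
\end{corollary}
\begin{proof}
The fundamental vector fields are $C^1$. By (b), one of them is a nonscalar symmetry of the pair generating $N$.
\end{proof}

Examples are the Heisenberg group and the identity components of the isometry groups of the Euclidean and Lorentz planes. In the opposite direction, Hirsch's theorem stops at surfaces:

\begin{corollary}
For every $n\ge3$ there is a continuous local action of $\RR^2$ on an $n$-manifold that has no fixed point, although a one-parameter subgroup has an essential block.
\end{corollary}
\begin{proof}
Multiply the manifold of Theorem \ref{example} by $\RR^{n-3}$, and add the radial vector field of that factor to $X$.
\end{proof}

\section{Commuting pairs with no common zero}

The construction imitates the expression of the translations of the plane in polar coordinates.

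\begin{lemma}\label{polar}
Let $V,B$ be differentiable vector fields and $\alpha$ a differentiable function on a surface $S$, with
\begin{equation}\label{riccati}
V\alpha=-\alpha^2,\qquad[V,B]=-\alpha B.
\end{equation}
On $S\times S^1$, with angular coordinate $c$, set $E=B+\alpha\,\partial_c$ and
\[
X=\cos c\;E+\sin c\;V,\qquad Y=-\sin c\;E+\cos c\;V.
\]
Then $[X,Y]=0$, and the flow of $\partial_c$ acts on the span of $X,Y$ by rotations.
\end{lemma}
\begin{proof}
The second assertion is clear. By (\ref{riccati}), $[E,V]=\alpha E$. Since $Xc=\alpha\cos c$ and $Yc=-\alpha\sin c$,
\[
[X,Y]=[E,V]-(Xc)X-(Yc)Y=\alpha E-\alpha(\cos c\;X-\sin c\;Y)=0.\qedhere
\]
\end{proof}

The next lemma supplies the widths of the gaps.

\begin{lemma}\label{weight}
If $\varrho$ is not Osgood, there is a smooth, positive, decreasing, integrable function $g$ on $[1,\infty)$ such that:
\begin{description}
\item[(a)] $g(\log t)\ge t\,\varrho^{-1}(1/t)$ for $t\ge e$;
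\item[(b)] $s^2g(s)$ is increasing, so that $g(2s)\ge g(s)/4$ and $g(s)\ge g(1)/s^2$;
\item[(c)] $g^{(j)}=O(g)$ for each $j$.
\end{description}
\end{lemma}
\begin{proof}
The function $g_0(s)=e^s\varrho^{-1}(e^{-s})$ is nonincreasing because $\varrho^{-1}$ is convex. It is integrable because (\ref{osgood}) fails. Hence $\sum2^kg_0(2^k)<\infty$, and
\[
g(s)=9\sum_{k\ge0}\frac{g_0(2^k)}{(1+2^{-k}s)^2}
\]
is integrable. For $2^k\le s\le2^{k+1}$ the $k$th term alone gives $g(s)\ge g_0(2^k)\ge g_0(s)$, which is (a). Properties (b) and (c) hold for each term, with constants independent of $k$.
\end{proof}

\begin{model}\label{model}
Fix $g$ as in Lemma \ref{weight}. We build $S,V,B,\alpha$ in three steps.
\medskip

{\it The strip.} For $u<1$ close to $1$ define $s=s(u)$ and $a(u)$ by
\begin{equation}\label{defa}
1-u=\int_s^\infty g,\qquad a(u)=e^{-s}.
\end{equation}
Then $ds/du=1/g(s)$, so $a^{(j)}=O(e^{-s}g(s)^{-j})=O(e^{-s}s^{2j})$. Thus all derivatives of $a$ tend to $0$ as $u\to1$. Extend $a$ to a smooth even function on $[-2,2]$ that equals $1$ near $0$, is nonincreasing on $[0,2]$, is positive on $(-1,1)$ and vanishes elsewhere. Let $b$ be a smooth odd function on $[-2,2]$, positive on $(0,2)$ and flat at $\pm2$.

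On the strip $\RR\times[-2,2]$, with coordinates $(t,u)$, set
\[
m=\frac{|t|a(u)}{1+|t|a(u)},\qquad
\alpha=\frac{\sgn(t)\,a(u)}{1+|t|a(u)},\qquad
V=\partial_t,\qquad B=(1-m)\,b(u)\,\partial_u.
\]
These are smooth off the {\em slit} $\{0\}\times[-1,1]$, which we remove. They satisfy (\ref{riccati}), because $\partial_t\alpha=-\alpha^2$ and $\partial_t(1-m)=-\alpha(1-m)$. The common zeros of $\alpha$ and $B$ are the edges $u=\pm2$.

On the boundary of the rectangle $R=[-1,1]\times[-\frac32,\frac32]$ we have
\[
t\,\alpha+u\,(Bu)=m+(1-m)\,u\,b(u)>0.
\]
Therefore
\begin{equation}\label{degone}
(\alpha,Bu)\colon\partial R\to\RR^2\setminus\{0\}\quad\text{has degree }1.
\end{equation}

{\it A new transverse coordinate.} As $|t|$ grows, $m$ drops from nearly $1$ to $0$ in ever thinner zones next to $u=\pm1$. We stretch these zones. Choose smooth even functions $\kappa(t),\lambda(u)$ with values in $[0,1]$ such that:
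\begin{itemize}
\item $\kappa=0$ for $|t|\le1$ and $\kappa=1$ for $|t|\ge2$;
\item $\lambda=1$ near $0$, $\lambda=0$ near $\pm2$, and $|\lambda'|\le1$.
\end{itemize}
Write $m_0(t)=m(t,0)$ and set
\begin{equation}\label{defv}
v=u+\tfrac12\,\kappa(t)\sgn(u)\,\big(\lambda(u)\,m_0(t)-m(t,u)\big).
\end{equation}
This is smooth, and $v=u$ near $u=0$, near $u=\pm2$, and for $|t|\le1$. Since $m$ is nonincreasing in $|u|$,
\begin{equation}\label{defJ}
J:=\frac{\partial v}{\partial u}\ \ge\ \tfrac12+\tfrac12\,\kappa\,|m_u|.
\end{equation}
So $(t,v)$ are global coordinates on the strip.
\medskip

{\it The torus.} Set $\theta=t\bmod1$ and $r=t+v/4$. The map $(\theta,r)$ winds the strip onto the cylinder $(\RR/\ZZ)\times\RR$, and its only identifications are $(t,2)\sim(t+1,-2)$. Near the edges $V=\partial_t$, $\alpha=0$ and $B=b(v)\partial_v$, with $b$ flat. Hence $V,B,\alpha$ descend smoothly to the slit cylinder.

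Choose a smooth positive function $w$ on $\RR$ with
\[
w(r)=\frac{g(\log|r|)}{|r|}\quad\text{for large }|r|.
\]
Its integral $L$ is finite. The coordinate $y=\int_{-\infty}^rw$ identifies the cylinder with the complement of the circle $\Delta=\{y=0\}$ in the torus $(\RR/\ZZ)\times(\RR/L\ZZ)$. Let $S$ be this torus minus the slit. Off $\Delta$,
\begin{equation}\label{ontorus}
V=\partial_\theta+w\cdot\big(1+\tfrac14Vv\big)\,\partial_y,\qquad
B=\tfrac14\,w\cdot(Bv)\,\partial_y.
\end{equation}
On $\Delta$ set $V=\partial_\theta$, $B=0$, $\alpha=0$. Finally define $X,Y$ on $S\times S^1$ by the formulas of Lemma \ref{polar}.

The common zero set $Z$ of $\alpha$ and $B$ consists of $\Delta$ and one line whose two ends spiral onto $\Delta$ from opposite sides. It is compact and connected.
\end{model}

The regularity of the model along $\Delta$ is established in Section \ref{proofex}.

\section{Consequences of symmetry}\label{symm}

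In this section the standing assumptions are:
{\em\begin{itemize}
\item $\varrho$ is Osgood, and $(X,Y)$ is a commuting pair of class $C^\varrho$ on a 3-manifold;
\item $W$ is a symmetry whose matrix is given by $AX=k_1X+k_2Y$ and $AY=k_3X+k_4Y$, with $k_2\ne0$.
\end{itemize}}

By Osgood's theorem \cite[Ch.~III]{Hartman}, a linear combination of $C^\varrho$ fields whose coefficients are continuous functions of time has unique integral curves. In particular the flow of $\xi=\xi_1X+\xi_2Y$ is $\phi^\xi_t=\phi^X_{\xi_1t}\phi^Y_{\xi_2t}$.

Let $G=\RR^2\rtimes\RR$, where $s\in\RR$ acts by $e^{sA}$. It acts locally by $(\xi,s)\,x=\phi^\xi_1\phi^W_s(x)$. This point also equals $\phi^W_s\phi_1^{e^{-sA}\xi}(x)$, so it is a $C^1$ function of $(\xi,s)$. The Lie algebra $\mathcal G$ has a basis $\mathsf x,\mathsf y,\mathsf w$, with fundamental fields $X,Y,W$ and brackets
\[
[\mathsf x,\mathsf y]=0,\qquad[\mathsf w,\mathsf x]=k_1\mathsf x+k_2\mathsf y,\qquad[\mathsf w,\mathsf y]=k_3\mathsf x+k_4\mathsf y.
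\]
Let $\mathcal G_x$ be the subspace of elements whose fundamental fields vanish at $x$. By uniqueness of integral curves, these are the elements whose one-parameter subgroups fix $x$. Hence
\begin{equation}\label{conj}
\mathcal G_{\gamma x}=\operatorname{Ad}(\gamma)\,\mathcal G_x\qquad\text{for $\gamma\in G$ near the identity.}
\end{equation}
Taking $\gamma\in\exp\mathcal G_x$ shows that $\mathcal G_x$ is a subalgebra.

\begin{lemma}\label{indep}
If $X(x)=0$ and $Y(x)\ne0$, then $Y(x)$ and $W(x)$ are linearly independent.
\end{lemma}
\begin{proof}
Otherwise $\mathcal G_x$ contains $\mathsf x$ and some $\mathsf w-k\mathsf y$. It then contains their bracket, and so contains $\mathsf y$ because $k_2\neq0$. This contradicts $Y(x)\ne0$.
\end{proof}

Now let $U$ be an open set with a smooth vector field $N$ such that $(Y,W,N)$ is a frame. Write
\begin{equation}\label{frame}
X=\mu Y+\alpha W+\beta N.
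\end{equation}
The functions $\mu,\alpha,\beta$ are of class $C^\varrho$. Set $\ell(\mu)=k_2+(k_1-k_4)\mu-k_3\mu^2$.

\begin{proposition}\label{ode}
Let $x(t)$ be a $C^1$ curve in $U$ with $\dot x=\tau(t)Y+\sigma(t)W$. If $\beta$ vanishes at one point of the curve then it vanishes along the whole curve, and there
\begin{align*}
\dot\alpha&=-\tau k_3\alpha^2-\sigma(k_1-k_3\mu)\,\alpha,\\
\dot\mu&=-\tau(k_4+k_3\mu)\,\alpha-\sigma\,\ell(\mu).
\end{align*}
In particular $\alpha$ is then everywhere positive, everywhere negative or identically zero on the curve.
\end{proposition}
\begin{proof}
Suppose $\beta(x(t_0))=0$, so that $\eta_0=\mathsf x-\mu\mathsf y-\alpha\mathsf w\in\mathcal G_{x(t_0)}$. Let $\gamma(t)\in G$ solve $\dot\gamma\gamma^{-1}=\tau\mathsf y+\sigma\mathsf w$, with $\gamma(t_0)$ the identity. Uniqueness gives $x(t)=\gamma(t)x(t_0)$ for $t$ near $t_0$. By (\ref{conj}), $\eta=\operatorname{Ad}(\gamma)\eta_0$ lies in $\mathcal G_{x(t)}$.

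The $\mathsf x$-component $z$ of $\eta$ is near $1$. Thus $\beta(x(t))=0$ and $\eta=z(\mathsf x-\mu\mathsf y-\alpha\mathsf w)$. It follows that the set of times at which $\beta=0$ is open as well as closed. The three components of $\dot\eta=[\tau\mathsf y+\sigma\mathsf w,\eta]$ are
\begin{align*}
\dot z&=z\big(\tau k_3\alpha+\sigma(k_1-k_3\mu)\big),\\
-\tfrac d{dt}(z\mu)&=z\big(\tau k_4\alpha+\sigma(k_2-k_4\mu)\big),\\
\tfrac d{dt}(z\alpha)&=0,
\end{align*}
and eliminating $z$ gives the stated equations.
\end{proof}

\begin{corollary}\label{slow}
Near $0$ let $H$ be a primitive of $(k_1-k_3\mu)/\ell(\mu)$, and set $\tilde\alpha=e^{-H(\mu)}\alpha$. Along curves as above with $\tau=1$, $\beta=0$ and $|\mu|$ small, we have $|d\tilde\alpha/dt|\le C\tilde\alpha^2$, with $C$ independent of the curve.
\end{corollary}
\begin{proof}
The terms containing $\sigma$ cancel, leaving
\[
d\tilde\alpha/dt=e^{H(\mu)}\big(H'(\mu)(k_4+k_3\mu)-k_3\big)\,\tilde\alpha^2.\qedhere
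\]
\end{proof}

\section{Vanishing of the index}

Here we assume:
{\em\begin{itemize}
\item $\varrho$ is Osgood;
\item $\Sigma$ is a compact oriented surface, possibly with boundary, and $V$ is a nowhere vanishing vector field of class $C^\varrho$ on it;
\item $\alpha,\beta\colon\Sigma\to\RR$ are of class $C^\varrho$, and $Z=\{\alpha=\beta=0\}$ is disjoint from $\partial\Sigma$.
\end{itemize}}

A subset of $\Sigma$ is {\em invariant} if it contains every integral curve of $V$ that meets it. We use a consequence of the Poincar\'e-Bendixson theorem \cite[Ch.~VII]{Hartman}: since $V$ has no zeros, no closed disk in $\Sigma$ contains a complete half-orbit.

\begin{lemma}\label{surface}
Assume:
\begin{description}
\item[(a)] $Z$ and $P=\{\beta=0,\ \alpha>0\}$ are invariant;
\item[(b)] $|d\alpha/dt|\le C\alpha^2$ along the orbits in $P$.
\end{description}
Then $(\alpha,\beta)\colon\partial\Sigma\to\RR^2\setminus\{0\}$ has degree zero.
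\end{lemma}

\begin{proof}
We may take $\Sigma$ connected, with nonempty boundary.
\medskip

{\it Reduction to annuli.} Let $D$ be one of the finitely many components of $\Sigma\setminus Z$ that meet $\partial\Sigma$. Exhaust $D$ by compact connected subsurfaces $D_i$ containing $D\cap\partial\Sigma$. A disk complementary to $D_i$ in $\Sigma$ misses $Z$, since it would otherwise contain a complete orbit. We can therefore add all such disks to $D_i$, after which $\chi(D_i)\ge\chi(\Sigma)$.

So $D$ has finite first Betti number. By the classification of open surfaces \cite{Richards}, it is a compact surface with finitely many half-open annuli attached. Each annulus $\mathcal E\cong S^1\times[0,\infty)$ is closed in $\Sigma\setminus Z$. The degree on $\partial\Sigma$ is a signed sum of the degrees on the cores of these annuli, so it suffices to show that each of the latter is zero.

Fix $\mathcal E$, and let $\mathcal E_1=S^1\times[1,\infty)$. If $P$ misses some circle $S^1\times\{i\}$, then $(\alpha,\beta)$ omits a ray on that circle and the degree is zero. Suppose from now on that there are points $p_i\in P\cap(S^1\times\{i\})$ for $i=2,3,\dots$.
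\medskip

{\it A half-orbit in $P\cap\mathcal E_1$.} The points $p_i$ approach the compact invariant set $Z$. Their orbits therefore avoid $\partial\mathcal E_1$, and stay in $\mathcal E_1$, for $|t|\le T_i$, where $T_i\to\infty$. If the backward half-orbit of some $p_i$ lies in $\mathcal E_1$, take that half-orbit and replace $V$ by $-V$.

Otherwise let $q_i\in P$ be the first point at which the backward orbit of $p_i$ meets $\partial\mathcal E_1$, and let $q$ be a limit point of the $q_i$. Then $\beta(q)=0$, $\alpha(q)\ge0$ and $q\notin Z$, so $q\in P$. The forward orbit of $q$ stays in the closure of $\mathcal E_1$ and misses $Z$, so it stays in $\mathcal E_1$.

In both cases we have an orbit $x(t)\in P\cap\mathcal E_1$, $t\ge0$. By (b),
\begin{equation}\label{lower}
1/\alpha(x(t))\le1/\alpha(x(0))+Ct.
\end{equation}

{\it A close return.} Give $\Sigma$ a Riemannian metric. By compactness there are finitely many smooth compact arcs transverse to $V$, each with a compact subarc in its interior, such that the forward orbit of every point in the closure of $\mathcal E_1$ meets one of the subarcs within time $1$. For each $j\ge1$ choose $t_j\in[2j,2j+1]$ and a subarc containing $x(t_j)$.

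By (\ref{lower}) and the modulus of $\alpha$, there is $\eps>0$ such that $\alpha>0$ at all points within distance
\[
d_j=\varrho^{-1}(\eps/j)
\]
of $x(t_j)$. The $d_j$ decrease to $0$, and $\sum d_j=\infty$ by (\ref{osgood}). For large $j$ the transverse arc chosen for $x(t_j)$ contains the closed interval $I_j$ with center $x(t_j)$ and radius $d_j$.

The arcs have finite total length. So there are arbitrarily large $i<j$ for which the intervals of radii $d_i/2$ and $d_j/2$ lie on the same arc and intersect. Then $x(t_j)\in I_i$.

Follow the orbit from $x(t_i)$ to its first return to $I_i$, and close it up along $I_i$. The result is a simple closed curve $\Gamma$ on which $\alpha>0$. It misses $Z$, and for large $i$ it misses $\partial\mathcal E$, so $\Gamma\subset\mathcal E$. A disk bounded by $\Gamma$ would be positively or negatively invariant, which is impossible. Hence $\Gamma$ is homotopic in $\mathcal E$ to the core, up to orientation. The degree of $(\alpha,\beta)$ on $\Gamma$ is zero because $\alpha>0$ there.
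\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\subsection{Proof of Theorem \ref{main}}

Theorem \ref{example}, proved below, shows that (b) implies (a). For the converse let $\varrho$ be Osgood, and let $K$ be an $X$-block on which $Y$ does not vanish. We prove $\mathsf i_K(X)=0$.

Take a precompact open neighborhood $U$ of $K$ such that $\Z X\cap\overline U=K$ and $Y\ne0$ on $\overline U$. For small $k$, the zeros of $X-kY$ in $U$ form a block with the same index. Since $A$ has at most two eigenlines, we may replace $X$ by such a field and assume it is not an eigenvector. Thus $k_2\ne0$, and Section \ref{symm} applies. Replacing $W$ by $-W$ if necessary, assume $k_2<0$.

By Lemma \ref{indep} we can shrink $U$ so that $Y,W$ are independent on it. Passing to the orientation cover, which doubles the index, we assume $U$ is oriented. Choose $N$ and write $X$ as in (\ref{frame}).
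\medskip

{\it A box around $K$.} Proposition \ref{ode}, with $\tau=0$ and $\sigma=1$, shows that for small $|s|$ we have $\alpha=\beta=0$ and $\mu=\nu(s)$ on $\phi^W_s(K)$. Here $\nu(0)=0$ and $\nu'=-\ell(\nu)>0$.

Fix a small $\eps>0$, and let $\Lambda$ be the union of the sets $\phi^W_s(K)$ with $|s|\le\eps$. For a smooth function $\bar\mu$ uniformly close to $\mu$, consider near $\Lambda$ the $C^1$ function
\[
f=\int_{-\eps}^{\eps}\big(\bar\mu\circ\phi^W_s-\nu(s)\big)\,ds,
\qquad Wf=\bar\mu\circ\phi^W_\eps-\bar\mu\circ\phi^W_{-\eps}.
\]
Since $\nu$ is strictly increasing, for a small $\delta>0$ and $\bar\mu$ close enough to $\mu$ we have
\[
Wf>0\ \text{on }\Lambda,\qquad|f|<\delta\ \text{on }K,\qquad\pm f>\delta\ \text{on }\phi^W_{\pm\eps}(K).
\]
A $C^1$-small change makes $f$ smooth and preserves these inequalities.

Near $\Lambda$ the set $f^{-1}(0)$ is a smooth oriented surface transverse to $W$. Let $\Sigma$ be a small compact subsurface whose interior contains $Z=\Lambda\cap f^{-1}(0)$. The $W$-segments through $\Sigma$, taken from $f=-\delta$ to $f=\delta$, form a box $Q\cong\Sigma\times[-\delta,\delta]$ in $U$ with $K$ in its interior. If $\Sigma$ is small enough, then $\mu<0$ on the bottom of $Q$ and $\mu>0$ on the top.

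If $\alpha=\beta=0$ at one point of a segment, the same holds along all of it by Proposition \ref{ode}. As $\mu$ changes sign, that segment meets $K$. Hence
\[
Q\cap\{\alpha=\beta=0\}=Z\times[-\delta,\delta].
\]
Up to sign, $\mathsf i_K(X)$ is the degree of $(\mu,\alpha,\beta)\colon\partial Q\to\RR^3\setminus\{0\}$. Let $\pi\colon Q\to\Sigma$ be the projection. Deforming $\mu$ linearly to $f$, and then sliding along the segments, gives a nonvanishing homotopy from this map to $(f,\alpha\circ\pi,\beta\circ\pi)$. Therefore
\begin{equation}\label{degree}
\mathsf i_K(X)=\pm\deg\big((\alpha,\beta)|\partial\Sigma\big).
\end{equation}

{\it The flow on $\Sigma$.} The field $V=Y-(Yf/Wf)\,W$ is tangent to $\Sigma$, nowhere zero, and of class $C^\varrho$. Since $\eps$ is small, so is $|\mu|$ on $\Sigma$. Proposition \ref{ode} and Corollary \ref{slow} show that $V,\tilde\alpha,\beta$ satisfy the hypotheses of Lemma \ref{surface}. As $\tilde\alpha$ is a positive multiple of $\alpha$, the degree in (\ref{degree}) is zero. \qed

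\subsection{Proof of Theorem \ref{example}}\label{proofex}

We use Model \ref{model}. Everything in it is smooth off $\Delta$. By (\ref{ontorus}), its regularity along $\Delta$ is that of the three functions
\begin{equation}\label{three}
\alpha,\qquad w\cdot\big(1+\tfrac14Vv\big),\qquad w\cdot Bv,
\end{equation}
extended by zero. Note that approaching $\Delta$ means $|r|\to\infty$, and that $|r-t|\le\frac12$.
\medskip

{\it Estimates on the strip.} By symmetry it is enough to consider $t\ge e$ and $u\ge0$. Set $\Theta=1/g(\log t)$, which is bounded below by a positive constant. We claim
\begin{equation}\label{key}
m_u=O(\Theta),\qquad m_{uu}=O(\Theta J).
\end{equation}
For $u\ge1$ both derivatives vanish. On a compact subset of $[0,1)$ both are $O(1/t)$, since $m=1-(1+ta)^{-1}$. In the remaining range (\ref{defa}) applies, and
\[
m_u=-\frac{m(1-m)}{g(s)},\qquad
m_{uu}=-\frac{m_u}{g(s)}\Big(1-2m+\frac{g'(s)}{g(s)}\Big).
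\]
If $s\le2\log t$, then $1/g(s)\le4\Theta$ by Lemma \ref{weight}(b), and $|m_u|\le2J$ by (\ref{defJ}). If $s>2\log t$, then $m\le te^{-s}\le e^{-s/2}$, so both derivatives are $O(s^4e^{-s/2})=O(1)$. This proves (\ref{key}).

From (\ref{defv}) and $Vm=m(1-m)/t$ we obtain
\begin{gather*}
\alpha=\frac mt,\qquad Vv=\frac{\lambda m_0(1-m_0)-m(1-m)}{2t},\\
Bv=(1-m)\,b\,J,\qquad J=1+\tfrac12(\lambda'm_0-m_u).
\end{gather*}
The coordinate fields of the chart $(t,v)$ are $V-(Vv)\,\partial_v$ and $\partial_v=J^{-1}\partial_u$. By (\ref{defJ}), $\partial_vu$ and $\partial_vm$ are bounded. Hence $\alpha$, $Vv$ and their first derivatives in this chart are $O(1/t)$. By (\ref{key}), each of
\[
J,\qquad\partial_vJ=\frac{\lambda''m_0-m_{uu}}{2J},\qquad
VJ=\frac{\lambda'm_0(1-m_0)-(1-2m)m_u}{2t}
\]
is $O(\Theta)$. So $Bv$ and its first derivatives are $O(\Theta)$. Finally, Lemma \ref{weight} shows that $w(r)$ and $w'(r)$ are $O(1/(t\Theta))$.

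Let $\varphi$ be any of the functions (\ref{three}). We have shown that $\varphi$ and its first derivatives in the chart $(t,v)$ are $O(1/|r|)$. In terms of that chart, the coordinate fields of the torus are $\partial_\theta=\partial_t-4\partial_v$ and $\partial_y=(4/w)\,\partial_v$. So near $\Delta$, with the gradient taken in $(\theta,y)$,
\begin{equation}\label{bounds}
|\varphi|\le\frac C{|r|},\qquad|\nabla\varphi|\le\frac C{g(\log|r|)}.
\end{equation}

{\it The modulus.} Take two points near $\Delta$ at a small distance $h$, and set $T=1/\varrho(h)$. Lemma \ref{weight}(a) gives $g(\log T)\ge Th$. On the annulus $\Delta\cup\{|r|\ge T\}$ we have $|\varphi|\le C/T$. The segment joining the two points has at most two pieces outside this annulus, and on them $|\nabla\varphi|\le C/(Th)$. The values of $\varphi$ at the two points therefore differ by at most $3C/T=3C\varrho(h)$. Thus $X,Y$ are of class $C^\varrho$.
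\medskip

{\it Differentiability and the flows.} For large $|r|$ the distance to $\Delta$ is
\[
d=\int_{\log|r|}^\infty g\ \ge\ \frac{g(1)}{\log|r|}.
\]
By (\ref{bounds}), $|\varphi|\le Ce^{-g(1)/d}$. So $\varphi$ is differentiable at the points of $\Delta$, with derivative zero, and (\ref{riccati}) holds there too. Lemma \ref{polar} now gives (a) and (b).

Along an integral curve of $X$ or $Y$ near $\Delta\times S^1$ we have $|\dot y|\le C|y|$. Such a curve thus either lies in this torus or never meets it. The fields restrict to smooth commuting fields on the torus and on its complement. Hence they are uniquely integrable and their local flows commute.
\medskip

{\it Zeros and index.} By (\ref{ontorus}), $X\theta=\sin c$ and $Y\theta=\cos c$, which proves (d). It also shows that $\Z X=Z\times\{0,\pi\}$, so $K=Z\times\{0\}$ is a connected block.

Let $\Sigma$ be the torus with the interior of the rectangle $R$ removed. Then $\Sigma\times[-1,1]$ is a compact neighborhood of $K$ containing no other zero of $X$. In the frame $(V,\partial_c,\partial_y)$ the components of $X$ are
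\[
(\sin c,\ \alpha\cos c,\ (By)\cos c).
\]
So $\mathsf i_K(X)$ is, up to sign, the degree of $(\alpha,By)$ on $\partial\Sigma=\partial R$. There $By=\frac14w\cdot Bu$, and (\ref{degone}) gives $\mathsf i_K(X)=\pm1$. This proves (c). \qed

\end{document}
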